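\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Non reality and non connectivity from a scalene triangle]{Non reality and non connectivity of complex polynomials from a scalene triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of two theorems of A.~Bodin: a topological equivalence class of complex polynomials in two variables need not contain a real polynomial, and need not be path connected. One example serves for both. Every polynomial in its class determines one of two scalene triangles, which complex conjugation exchanges and deformation preserves.
\end{abstract}

\maketitle

\section{Introduction}

For $f,g\in\Cc[x,y]$ we write $f\approx g$ when $g\circ\Phi=\Psi\circ f$ for a homeomorphism $\Phi$ of $\Cc^2$ and a homeomorphism $\Psi$ of $\Cc$. This relation is \emph{topological equivalence}. The homeomorphisms may reverse orientation, and $f$ and $g$ may have different degrees.

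Every topological type of plane curve germ has a real representative. L.~Rudolph raised the corresponding global question, and the first theorem of Bodin's note \cite{Bo} answers it.

\begin{theoremA}
Some polynomial in $\Cc[x,y]$ is topologically equivalent to no polynomial with real coefficients.
\end{theoremA}

\section{}

The second theorem of \cite{Bo} concerns deformations. A \emph{continuous family} is a finite sum $g_t=\sum a_{pq}(t)x^py^q$ whose coefficients are continuous functions of $t\in[0,1]$. The degree of $g_t$ may vary with $t$.

\begin{theoremB}
There are polynomials $g_0\approx g_1$ such that every continuous family $(g_t)_{t\in[0,1]}$ joining them has a member $g_\tau\not\approx g_0$.
\end{theoremB}

Similar phenomena are known for projective curves. Kharlamov and Kulikov \cite{KK} found cuspidal curves that are not isotopic to their conjugates. Ren and Shustin \cite{RS} added lines or a conic to MacLane's arrangement \cite{Ma} and obtained curves with no equisingular deformation to their conjugates. In an equisingular family of projective curves, a line remains a line. For polynomials the difficulty is that $\Phi$ may turn a line into a curve of any degree.

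Bodin overcomes this with an extension of the Za\u\i denberg--Lin theorem \cite{ZL} to reducible curves, which straightens a fiber by an automorphism of $\Cc^2$. He then finds special members of two families of quintics by a computer calculation of critical values.

\section{}

Our proof does not straighten any curve and does not compute critical values. We choose a polynomial with three parallel lines in one fiber. In any equivalent polynomial they become three level curves of a single polynomial $A$, and the three levels form a triangle in $\Cc$. Counting intersection points of the other components shows that this triangle is similar to the right triangle $\{1,-1,e^{2\pi i/3}\}$ or to its mirror image. Which of the two occurs is our invariant. Theorem A then needs only basic properties of algebraic curves. Theorem B also uses two classical local facts about critical points, stated in Section~\ref{sec:B}.

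Several ideas come from \cite{Bo}: using a rigid reducible fiber, restricting polynomials to a parametrized component, and separating a polynomial from its conjugate by a parameter that must vary continuously. Forcing a cube root of unity by incidence conditions goes back at least to \cite{Ma}.

Like Bodin's examples, ours has isolated singularities, but its degree is $10$ instead of $5$. For Theorem A a change of example is in fact necessary; see Section~\ref{sec:end}.

\section{Non reality}

Put $j=e^{2\pi i/3}$ and
$$f(x,y)=(x^2-1)(x-j)\;y(y-1)\;(y-x^2)(y-x^3).$$

\begin{theoremA}
No polynomial $g\approx f$ has real coefficients.
\end{theoremA}

The fiber $(f=0)$ consists of three vertical lines, two horizontal lines and two graphs. Each of these seven curves is isomorphic to $\Cc$. Two of them are disjoint only if both are vertical or both are horizontal.

We begin with two standard lemmas. The second assertion of Lemma~\ref{lem:par} is used, for instance, in \cite[\S3]{As}.

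\begin{lemma}\label{lem:par}
Let $U,U'\in\Cc[x,y]$ be irreducible, with zero sets homeomorphic to $\Cc$. There is a polynomial bijection $\gamma:\Cc\to(U=0)$. If the two zero sets are disjoint, then $U'=aU+b$ with $a,b\in\Cc$.
\end{lemma}

\begin{proof}
The curve $(U=0)$ is a topological surface, so it has one branch at each point and its normalization map is a homeomorphism. The normalization is thus a smooth affine curve of genus $0$ with one puncture, that is, the affine line. This gives $\gamma$.

If the zero sets are disjoint, the polynomial $U'\circ\gamma$ has no root, so it is a constant $b$. Hence $U$ divides $U'-b$, and $\deg U\le\deg U'$. By symmetry the degrees are equal, so the quotient is a constant.
\end{proof}

\begin{lemma}\label{lem:irr}
For $c\ne0$ the polynomial $f-c$ is irreducible. Moreover $f$ has finitely many critical points.
\end{lemma}

\begin{proof}
A nonconstant factor $U$ of $f-c$ has no zero on $(f=0)$. So it is constant on each of the seven components, and takes a single value $b$ on their connected union. As $f$ is squarefree, it divides $U-b$. Hence $\deg U\ge\deg f$, which proves irreducibility. An irreducible curve of critical points would be a multiple component of a fiber, and there is no such component.
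\end{proof}

The next lemma defines the invariant.

\begin{lemma}\label{lem:inv}
Let $g\approx f$. There is exactly one $s\in\{j,\bar\jmath\}$ such that
\begin{equation}\label{eq:div}
(A^2-1)(A-s)\quad\text{divides}\quad g-c
\end{equation}
for some $c\in\Cc$ and some nonconstant $A\in\Cc[x,y]$. One can choose $A$ so that each of the curves $(A=1)$ and $(A=-1)$ contains a critical point of $g$.
\end{lemma}

\begin{proof}
We use the following remark three times.
\begin{itemize}
\item[$(*)$] If $P\in\Cc[t]$ takes a value $v$ at exactly one point $t_0$, then $P=v+\lambda(t-t_0)^n$ with $\lambda\neq0$, and $P$ takes every other value at exactly $n$ points. In particular, if two values are each taken at exactly one point, then $\deg P=1$.
\end{itemize}

Write $g\circ\Phi=\Psi\circ f$ and $c=\Psi(0)$. The irreducible components of a curve are the closures of the connected components left after removing any finite set that contains the singular points. So $\Phi$ maps the irreducible components of the fibers of $f$ onto those of the fibers of $g$. By Lemma~\ref{lem:irr}, the only fiber of $g$ with more than one component is $(g=c)$. Its components are
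$$V_a=\Phi(x=a),\qquad H_b=\Phi(y=b),\qquad \Gamma_m=\Phi(y=x^m),$$
for $a\in\{1,-1,j\}$, $b\in\{0,1\}$ and $m\in\{2,3\}$.

\emph{Existence.} By Lemma~\ref{lem:par}, the $V_a$ are level sets of one polynomial $A$, and the $H_b$ are level sets of one polynomial $B$. The point $e=\Phi(1,1)$ lies on $V_1$ and $H_1$, and $o=\Phi(0,0)$ lies on neither. After composing $A$ and $B$ with affine maps of $\Cc$, we may therefore assume that both equal $0$ at $o$ and $1$ at $e$. Then $V_1,V_{-1},V_j,H_0,H_1$ have irreducible equations
$$A-1,\quad A-r,\quad A-s,\quad B,\quad B-1,$$
where $1,r,s$ are distinct complex numbers.

Take a polynomial bijection $\gamma_m:\Cc\to\Gamma_m$ with $\gamma_m(0)=o$ and $\gamma_m(1)=e$. The curve $\Gamma_m$ meets each $V_a$ at exactly one point. It meets $H_0$ only at $o$, and $H_1$ at exactly $m$ points. So $(*)$ gives
$$A(\gamma_m(t))=t,\qquad B(\gamma_m(t))=t^m.$$
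Thus $B=A^m$ on $\Gamma_m$. At $\Phi(-1,1)\in V_{-1}\cap H_1\cap\Gamma_2$ this reads $r^2=1$. At $\Phi(j,1)\in V_j\cap H_1\cap\Gamma_3$ it reads $s^3=1$. Hence $r=-1$ and $s\in\{j,\bar\jmath\}$, and \eqref{eq:div} holds. The points $\Phi(\pm1,0)\in(A=\pm1)$ are critical for $g$, since each lies on two components of a fiber.

\emph{Uniqueness.} Suppose that $s'\in\{j,\bar\jmath\}$ also satisfies \eqref{eq:div}, with $A'$ and $c'$. The three disjoint curves $(A'=1)$, $(A'=-1)$, $(A'=s')$ are unions of components of $(g=c')$, so $c'=c$. The only three pairwise disjoint components of this fiber are $V_1,V_{-1},V_j$. Hence these are our three curves, in some order.

The map $\gamma_2$ meets $V_1,V_{-1},V_j$ exactly at $t=1,-1,s$ respectively. By $(*)$, $A'\circ\gamma_2$ has degree one, and it carries the triangle $\{1,-1,s\}$ onto $\{1,-1,s'\}$. Both triangles have sides of lengths $1,\sqrt3,2$. The longest side $[-1,1]$ is preserved, so the map is $t\mapsto\pm t$ and $s'=\pm s$. Since $(-s)^3\ne1$, we get $s'=s$.
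\end{proof}

\section{}

Let $s(g)$ denote the number given by Lemma~\ref{lem:inv}. Let $\bar g$ be obtained from $g$ by conjugating the coefficients. The identity $\bar g(\bar x,\bar y)=\overline{g(x,y)}$ shows that $\bar g\approx g$. Conjugating \eqref{eq:div} gives
$$s(\bar g)=\overline{s(g)}\ne s(g)\qquad\text{for every } g\approx f.$$
Hence $\bar g\ne g$, which is Theorem A. \qed

\section{Non connectivity}\label{sec:B}

We keep the same polynomial $f$. We have seen that $\bar f\approx f$ and $s(\bar f)\neq s(f)$.

\begin{theoremB}
No continuous family $(g_t)_{t\in[0,1]}$ with $g_0=f$ and $g_1=\bar f$ satisfies $g_t\approx f$ for all $t$.
\end{theoremB}

We recall two classical local facts.

\smallskip
(a) \emph{Topologically equivalent polynomials have the same number of critical points.}
Indeed, suppose that near a point $q$ the polynomial $g$ is a coordinate projection up to homeomorphisms. A reduced plane curve germ with the embedded topology of a smooth germ is smooth \cite{Za}. So $g-g(q)=u^m$ for a local holomorphic coordinate $u$. Since $q$ has arbitrarily small neighborhoods in which the fibers of $g$ are connected, $m=1$. Thus $\Phi$ and $\Phi^{-1}$ preserve regular points.

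\smallskip
(b) \emph{If the center of a closed ball is the only critical point of $g$ in that ball, then every polynomial $C^1$-close enough to $g$ on the ball has a critical point in it.}
Indeed, the normalized map $(\partial_xg,\partial_yg)$ has positive degree on the boundary sphere \cite[\S7 and Appendix B]{Mi}, and a small perturbation does not change this degree.

\begin{lemma}\label{lem:lim}
Let $g_n\to g$ in the space of polynomials of degree at most $d$, with $g\approx f$ and all $g_n\approx f$. If $s(g_n)=s$ for all $n$, then $s(g)=s$.
\end{lemma}

\begin{proof}
By (a) and Lemma~\ref{lem:irr}, $g$ and all the $g_n$ have the same finite number $N\ge1$ of critical points. Let $K$ be a union of $N$ disjoint closed balls centered at those of $g$. By (b), for large $n$ each ball contains a critical point of $g_n$. So $K$ contains all the critical points of $g_n$. We use the norm $\|P\|=\max_K|P|$ on polynomials.

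Choose $A_n$ and $c_n$ for $g_n$ as in Lemma~\ref{lem:inv}. For large $n$ there are points $p_n^\pm\in K$ with $A_n(p_n^\pm)=\pm1$, and $c_n=g_n(p_n^+)$. Put
$$\epsilon_n=1/\|A_n\|\le1,\qquad U_n=\epsilon_nA_n.$$
Since $\deg U_n\le d$, we may pass to a subsequence along which $p_n^\pm,c_n,\epsilon_n,U_n$ have limits $p^\pm,c,\epsilon,U$. Then $\|U\|=1$ and $U(p^+)=\epsilon=-U(p^-)$, so $U$ is not constant.

By \eqref{eq:div} we have $g_n-c_n=Q_nR_n$ for some polynomials $R_n$, where
$$Q_n=(U_n^2-\epsilon_n^2)(U_n-s\epsilon_n)\longrightarrow Q=(U^2-\epsilon^2)(U-s\epsilon)\ne0.$$
By compactness of the unit sphere in degree at most $d$, there is $\delta>0$ with $\|Q_nR_n\|\ge\delta\|Q_n\|\,\|R_n\|$ for all $n$. So the $R_n$ are bounded, and in the limit $Q$ divides $g-c$.

If $\epsilon=0$, then $U^3$ divides $g-c$ and $g$ has a curve of critical points, which is impossible. Hence $\epsilon>0$, and \eqref{eq:div} holds for $g$ with $A=U/\epsilon$ and the same $s$.
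\end{proof}

\section{}

Suppose that a continuous family $(g_t)$ joins $f$ to $\bar f$, with $g_t\approx f$ for all $t$. By Lemma~\ref{lem:inv}, the sets
$$\{t: s(g_t)=j\}\qquad\text{and}\qquad\{t: s(g_t)=\bar\jmath\}$$
partition $[0,1]$. Both are closed by Lemma~\ref{lem:lim}. Both are nonempty because $s(f)\ne s(\bar f)$. This contradicts the connectedness of $[0,1]$ and proves Theorem B. \qed

\section{}\label{sec:end}

We end with a correction. The example offered for Theorem A in \cite{Bo} (we refer to the arXiv text) is $h=xy(x-y)(y-1)(x-ky)$ with $k^2-k+1=0$. Its three lines $x=0$, $x=y$, $x=ky$ correspond to the triangle $\{0,1,k\}$, which is equilateral and so has a mirror symmetry. For $k=(1+i\sqrt3)/2$, substitution gives
$$8i\;h\Big(\frac{y+ix}{2},\,y\Big)=y(y-1)(x^2+y^2)(x-\sqrt3\,y).$$
Thus $h$, and likewise $\bar h$, is topologically equivalent to a real polynomial. The map $\Psi$ allows the constant $8i$, and this constant is lost in \cite[Lemma 2]{Bo}, where $\Psi$ is taken to be the identity. The existence statement of Theorem A is unaffected, as the polynomial $f$ shows.

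\begin{thebibliography}{KK}

\bibitem[As]{As} A.~Assi, \emph{Rational curves with one place at infinity}, arXiv:1206.6189.

\bibitem[Bo]{Bo} A.~Bodin, \emph{Non-reality and non-connectivity of complex polynomials}, C.~R. Acad. Sci. Paris, Ser.~I \textbf{335} (2002), 1039--1042; arXiv:math/0210321.

\bibitem[KK]{KK} V.~Kharlamov and Vik.~Kulikov, \emph{Diffeomorphisms, isotopies, and braid monodromy factorizations of plane cuspidal curves}, C.~R. Acad. Sci. Paris, Ser.~I \textbf{333} (2001), 855--859.

\bibitem[Ma]{Ma} S.~MacLane, \emph{Some interpretations of abstract linear dependence in terms of projective geometry}, Amer. J. Math. \textbf{58} (1936), 236--240.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton University Press, 1968.

\bibitem[RS]{RS} P.~Ren and E.~Shustin, \emph{Anti-Zariski pairs}, arXiv:2606.20268.

\bibitem[ZL]{ZL} M.~Za\u\i denberg and V.~Lin, \emph{An irreducible simply connected algebraic curve in $\Cc^2$ is equivalent to a quasihomogeneous curve}, Dokl. Akad. Nauk SSSR \textbf{271} (1983), 1048--1052.

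\bibitem[Za]{Za} O.~Zariski, \emph{On the topology of algebroid singularities}, Amer. J. Math. \textbf{54} (1932), 453--465.

\end{thebibliography}

\end{document}
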